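\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{\bf The Page curve of an evaporating black hole\\ in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the entropy of Hawking radiation for an evaporating black hole in three-dimensional gravity with holographic matter. The four-dimensional dual is an exact, time-dependent vacuum solution, bounded by a brane that carries a BTZ--Vaidya metric. The junction condition fixes the rate of mass loss, and the mass decays to zero. The bath may be colder than the black hole by any factor. Using the maximin form of the RT/HRT prescription, we prove upper and lower bounds on the entropy that coincide in the semiclassical limit. They give both halves of the Page curve, the decreasing half being due to an island.
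\end{abstract}

\tableofcontents

\section{Introduction}

If evaporation is unitary, the entropy of the radiation cannot keep growing as it does in Hawking's calculation \cite{Hawking}. It has to turn over and follow the Page curve \cite{Page}. The quantum extremal surface prescription \cite{EW} reproduces this behavior \cite{Penington,AEMM}. Almheiri, Mahajan, Maldacena and Zhao \cite{AMMZ} gave a geometric argument that applies to the radiation itself. They coupled two-dimensional gravity to holographic matter, so that the black hole lives on a brane and the entropy is given by an ordinary RT/HRT surface \cite{RT,HRT}. At late times this surface ends on the brane, and the interior becomes an island. They expected similar results in higher dimensions.

The island rule has since been derived from replica wormholes \cite{PSSY,AHMST}, and evaporation in two dimensions is understood in detail \cite{HK,CFHMR,GHT}. Higher-dimensional black holes have been treated by reducing the matter to two-dimensional modes \cite{Penington,HIM}. With genuinely higher-dimensional holographic matter, islands have been found for black holes in equilibrium with their baths \cite{AMS,GK,Chen1,Chen2}. There the entropy saturates and never decreases. For evaporation, the closest results are \cite{Emparan} and \cite{JBT}. The first solves large-$D$ effective equations numerically and discusses the Page curve qualitatively. The second obtains the rising half from membrane theory, and notes that the other half requires the shape of the evaporating brane. The missing ingredient has been a time-dependent bulk solution in which the entropy can be calculated.

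In this paper we give such a solution for three-dimensional gravity and compute its Page curve. The solution is exact in the backreaction. The temperature of the bath is $q$ times that of the black hole, for any $0<q<1$, and the Bekenstein--Hawking entropy decays as $S_i\,t_0/(t+t_0)$. We show that in the semiclassical limit the entropy of the radiation is
\be\label{main}
S(t)=S_i\,\frac{\min(\gamma t,\ \eta t_0)}{t+t_0},\qquad \gamma\ge\sqrt{3/2},\qquad \sqrt{5/6}\le\eta<1 .
\ee
The constants $\gamma$ and $\eta$ depend only on $q$ and are determined by two ordinary differential equations. There is no expansion about equilibrium and no truncation of the matter to partial waves. To our knowledge this is the first calculation of the whole curve for an evaporating black hole with holographic matter in more than two dimensions.

The result has two qualifications. First, the bath lives on a prescribed metric that is curved and time dependent. Second, we evaluate the RT/HRT prescription in its maximin form \cite{Wall}, for rotationally symmetric surfaces. Equation \eqref{main} is proved for the maximin values defined in Section \ref{sec:entropy}. We do not prove that smooth extremal surfaces attain them.

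Several ingredients are borrowed. The bulk is a Robinson--Trautman spacetime \cite{RobTra}, whose holography and heat current were studied in \cite{FR,CPPS}. The brane is placed as in the C-metric constructions \cite{EHM,EFW}. The early time surface is of the kind found in \cite{HM,LS}. Our estimates use the projection along ingoing light rays of \cite{Mezei}, and the two-sided variational bounds of \cite{Wall,HH}.

Section \ref{sec:setup} constructs the solution and defines the entropy. Section \ref{sec:wedges} derives \eqref{main}. Section \ref{sec:order} treats the maximin problem in which surfaces with and without an island compete on the same slice. We conclude in Section \ref{sec:concl}.

\section{Three-dimensional gravity with holographic matter}\label{sec:setup}

We replace the matter CFT$_3$ by its dual, with the AdS$_4$ radius set to one. Three-dimensional gravity then lives on a Planck brane \cite{KR}, which carries its own Einstein--Hilbert term \cite{DGP,Chen1}:
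\be
I=\frac{1}{16\pi G_4}\int\!\sqrt{-g}\,({\cal R}+6)+\frac{1}{8\pi G_4}\int_{\rm brane}\!\!\sqrt{-h}\,\Theta+\frac{1}{16\pi G_3}\int_{\rm brane}\!\!\sqrt{-h}\,({\cal R}^{(3)}-2\Lambda).
\ee
Here $\Theta_{ab}$ is the extrinsic curvature for the outward normal. The junction condition is
\be\label{junction}
\Theta_{ab}-\Theta h_{ab}+\lambda\,(G^{(3)}_{ab}+\Lambda h_{ab})=0,\qquad \lambda=G_4/G_3 .
\ee
Since $1/G_4$ counts the degrees of freedom of the matter, $\lambda\gg1$ plays the role of the semiclassical condition $c\ll\phi/4G_N$ of \cite{AMMZ}.

\subsection{An exact family of solutions}

Let $\varphi\sim\varphi+2\pi$, take a function $N(v,x)>0$, and consider
\be\label{RTmetric}
ds^2=-\Big(r^2+K+2r\frac{\partial_vN}{N}\Big)dv^2+2\,dv\,dr+\frac{r^2}{N^2}(dx^2+d\varphi^2),\qquad K=N\partial_x^2N-(\partial_xN)^2 .
\ee
This is the ingoing Robinson--Trautman metric with zero mass parameter. It obeys ${\cal R}_{\mu\nu}=-3g_{\mu\nu}$ if and only if $K$ is harmonic on the $(x,\varphi)$ surface \cite{RobTra,FR}. Here that means $\partial_x^2K=0$, with no condition on the dependence on $v$. The lines of constant $(v,x,\varphi)$ are ingoing light rays. In terms of the radius $R=r/N$ of the $\varphi$ circle,
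\be\label{Rmetric}
ds^2=-(N^2R^2+K)\,dv^2+2\,dv\,(N\,dR+R\,\partial_xN\,dx)+R^2(dx^2+d\varphi^2).
\ee
The bath is the conformal boundary, with the non-dynamical metric $-N^2dv^2+dx^2+d\varphi^2$.

We put the brane at $x=x_b(v)$, with constant velocity $\dot x_b=A$, and keep the side $z\equiv x-x_b>0$. For any two functions $M(v)$ and $J(v)$, define $N$ by the initial value problem
\be\label{ivp}
K=-M+Jz,\qquad N=1\ \text{ and }\ \partial_xN=0\ \text{ at }z=0 .
\ee
Differentiating the initial conditions along the brane gives $\partial_vN=0$ and $\partial_x\partial_vN=-A\,\partial_x^2N=AM$ there. The induced metric is therefore BTZ--Vaidya,
\be\label{vaidya}
h=-\big[(1-A^2)r^2-M(v)\big]dv^2+2\,dv\,dr+r^2d\varphi^2,\qquad G^{(3)}=(1-A^2)\,h+\frac{\dot M}{2r}\,dv^2 .
\ee
To find $\Theta_{ab}$, foliate \eqref{RTmetric} by surfaces of constant $z$. At $z=0$ the lapse is $r$, the shift is $\beta=Ar^2\partial_r$, and
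\[
\partial_zh=-(J+2AMr)\,dv^2,\qquad {\cal L}_\beta h=2Ar\,(h-M\,dv^2).
\]
Hence
\be\label{Theta}
\Theta_{ab}\,dy^ady^b=\frac{{\cal L}_\beta h-\partial_zh}{2r}=A\,h+\frac{J}{2r}\,dv^2 ,
\ee
and the junction condition reduces to
\be\label{law}
\lambda\,(1-A^2+\Lambda)=2A,\qquad \lambda\dot M+J=0 .
\ee
The first equation fixes the curvature of the brane. The second says that the black hole loses mass through the heat current $J$. On the brane this current appears as an ingoing flux of negative energy, as in the Unruh state. If instead $\lambda\dot M+J>0$, the difference is supplied by ingoing null dust of positive energy on the brane.

\subsection{Three-dimensional black hole coupled to a bath}

We look for a solution that keeps its shape as the black hole cools. Fix $0<q<1$, and let $n(\xi)$ solve
\be\label{profile}
nn''-n'^2=-\kappa^2,\qquad \kappa^2=m-b\xi,\qquad b=(1-q^2)\,m,\qquad n(0)=1,\quad n'(0)=0 .
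\ee
We choose $m$ so that the first zero of $n$ is at $\xi=1$.

Such an $m$ exists. With $\sigma=-\log n$ the equation reads $\sigma''=\kappa^2e^{2\sigma}$, and we continue $\kappa^2$ as a constant for $\xi>1$. For constant $\kappa$ the solution is $n=\cos\kappa\xi$. By comparison, $\sigma$ blows up between $\pi/(2\sqrt m)$ and $\pi/(2q\sqrt m)$. Integrating once gives
\be\label{first}
n'^2=n^2\int_0^\xi\kappa^2\,d(n^{-2}),\qquad\text{so}\qquad q^2m\,(1-n^2)\le n'^2\le m\,(1-n^2).
\ee
Thus $n$ reaches zero transversally, and the position of the zero is continuous in $m$. It equals one for some $m\in[\pi^2/4,\pi^2/4q^2]$. Equation \eqref{first} also gives $n'(1)=-q\sqrt m$, so $(1-\xi)/n$ is bounded above and below.

For $v>0$ we take
\be\label{solution}
A=-a,\qquad a=\frac{1-q^2}{2\lambda},\qquad L(v)=L_0+av,\qquad x_b=-L,\qquad N=n(\xi),\qquad \xi=1+\frac xL ,
\ee
with $a<1$ and with $\Lambda$ fixed by \eqref{law}. This is of the form \eqref{ivp} with $M=m/L^2$ and $J=b/L^3$, and $\lambda\dot M+J=0$ holds exactly. The black hole obeys the three-dimensional Stefan--Boltzmann law $\dot M\propto-M^{3/2}$. The bath occupies $-L<x<0$. Its far end $x=0$ is a horizon at infinite optical distance, with surface gravity $q\sqrt M$, while that of the black hole is $\sqrt M$ up to a relative correction of order $a^2$. To the same accuracy the Bekenstein--Hawking entropy at $v=t$ is
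\be\label{SBH}
S_{\rm BH}=S_i\,y,\qquad y=\frac{L_0}{L(t)}=\frac{t_0}{t+t_0},\qquad t_0=\frac{L_0}{a},\qquad S_i=\frac{\pi\sqrt m}{2G_3L_0}.
\ee

For $v<0$ we take equilibrium, with the same $A$ and with $J=0$:
\[
N=\cos\mu z,\qquad \mu=\frac{\pi}{2L_0}.
\]
At $v=0$ the mass jumps up from $\mu^2$ to $m/L_0^2$, so a pulse of positive energy falls in along the brane. This is the limit of a rapid change of $M$ and $J$ within the family \eqref{ivp}. The metric \eqref{Rmetric} contains no $v$ derivatives, so the two regions are joined at equal $R$ and $x$.

To make the initial state pure we include a tensionless Cardy brane, as in \cite{AMMZ}. For $v<0$ define
\be\label{kruskal}
u_\pm=\mu+aR\sin\mu z\pm\sqrt{1-a^2}\,R\cos\mu z,\qquad V=e^{\bar\mu v},\qquad U=e^{-\bar\mu v}\,\frac{u_-}{u_+},
\ee
where $\bar\mu=\mu\sqrt{1-a^2}$. Substituting in \eqref{Rmetric} shows that the metric is static with time coordinate $\log|V/U|$. On a surface of constant $z$ and $\varphi$ it equals $-(u_+/\bar\mu)^2\,dU\,dV$. We extend it to $V\le0$ and divide by the reflection $U\leftrightarrow V$. The Cardy brane is the fixed locus $U=V$. It lies before the pulse, since $u_-\le u_+$. The locus $r=0$ is a future boundary of the spacetime.

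\subsection{Quantum extremal surfaces as maximin surfaces}\label{sec:entropy}

The radiation region is the part of the bath outside the circle $v=t$, $\xi=\xi_0$, for a fixed $0<\xi_0<1$. We move this circle to a cutoff radius $R_c\ge2\sqrt m/(n(\xi_0)L_0)$ and call it the anchor. All slices and surfaces below are invariant under rotations of $\varphi$, so a surface is a curve in the three remaining coordinates.

A surface homologous to the radiation runs from the anchor to one of the two branes. Further components only add entropy. Its entropy is \cite{AMMZ,Chen1}
\be\label{functional}
\frac{\pi}{2G_4}\,({\cal A}+\lambda R_b),\qquad {\cal A}=\int R\,d\ell ,
\ee
where $R_b$ is the radius at an endpoint on the Planck brane. An endpoint on the Cardy brane costs nothing.

There are two types of surface. A {\it late} surface ends on the Planck brane at $v>0$, and the part of the brane behind its endpoint is an island. An {\it early} surface is any other one, so it reaches the pulse. As in the island rule, we extremize for each type and then take the smaller value:
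\be\label{def}
S=\min(S_{\rm early},S_{\rm late}),\qquad S_{\rm type}=\sup_\Sigma\ \inf_{{\cal C}\subset\Sigma}\ \frac{\pi}{2G_4}({\cal A}+\lambda R_b).
\ee
Here $\Sigma$ runs over achronal Cauchy slices through the anchor, and ${\cal C}$ over surfaces of the given type.

Maximin is known to agree with extremization under focusing, existence and stability hypotheses \cite{Wall,AEPU}. We do not verify these for the present model, and we take \eqref{def} as the prescription. We evaluate it as $\lambda\to\infty$ with $q,L_0,\xi_0,R_c$ and $t/t_0>0$ fixed. In this limit $a\to0$, and $O(1)$ means bounded.

\section{Entanglement wedges for the black hole and its radiation}\label{sec:wedges}

We first describe the horizon and derive two estimates. We then apply them at late and at early times.

\subsection{The geometry in scaling coordinates}

For $v>0$ set $\rho=Lr$ and $d\tau=dv/L$, so that $L=L_0e^{a\tau}$. The anchor is at $\tau_t=a^{-1}\log(1/y)$ and $\rho=\rho_c\ge2\sqrt m$. The metric becomes $g+R^2d\varphi^2$, with $R=\rho/(nL)$ and
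\be\label{g}
g=\Big[\kappa^2-\rho^2-2a\rho\Big(1+(1-\xi)\frac{n'}{n}\Big)\Big]d\tau^2+2\,d\tau\,d\rho+\frac{\rho^2}{n^2}\big(d\xi-a(1-\xi)\,d\tau\big)^2 .
\ee
This is independent of $\tau$. At $a=0$ it reduces to
\be\label{g0}
g_0=(\kappa^2-\rho^2)\,d\tau^2+2\,d\tau\,d\rho+\frac{\rho^2}{n^2}\,d\xi^2 .
\ee
For bounded $\rho$, the difference $g-g_0$ is bounded by $O(a)\,(d\tau^2+d\xi^2/n^2)$, uniformly in $0\le\xi<1$. The heat current remains finite in this limit, as in a flowing funnel \cite{FMS}.

A local measure of that current is $Q=nb/\kappa^3$. It increases at $\xi=0$ and vanishes at $\xi=1$, so it has an interior maximum $Q_*$. From \eqref{profile},
\[
(\log Q)''=\frac{\kappa^2}{n^2}\Big(\frac32Q^2-1\Big).
\]
This cannot be positive at a maximum. Therefore, for every $q$,
\be\label{Q}
Q\le Q_*\le\sqrt{2/3}.
\ee

A surface $\rho=H(\xi)$ is null in $g_0$ if
\be\label{H}
H'=-\frac{Hw}{n},\qquad w=\sqrt{\kappa^2-H^2}.
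\ee
We say that a solution {\it escapes} if it reaches $w=0$ at some $\xi<1$. Solutions are ordered by $H(0)$, and
\be\label{w}
(w^2)'=-b+\frac{2H^2w}{n},\qquad \Big(\log\frac H\kappa\Big)'=\frac\kappa n\Big(\frac Q2-\sqrt{1-H^2/\kappa^2}\Big).
\ee
By the first equation, escaping is an open condition, and it holds when $H(0)$ is close to $\sqrt m$. By the second, a solution with $H^2<(1-Q_*^2/4)\kappa^2$ at one point never escapes.

There is thus a largest solution that does not escape. From now on $H$ denotes this solution, which is the horizon. It obeys $H^2\ge(1-Q_*^2/4)\kappa^2$ everywhere, since otherwise a slightly larger solution would also fail to escape. We define
\be\label{eta}
\eta=\frac{H(0)}{\sqrt m},\qquad\text{so that}\qquad \frac56\le1-\frac{Q_*^2}{4}\le\eta^2<1 .
\ee

We will need to know which points can signal to the anchor. Let $\xi_1<1$ and $\delta>0$. There is a $T$, independent of $\lambda$, such that for large $\lambda$ the following points with $\tau\ge0$ lie in the timelike past of the anchor:
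\begin{itemize}
\item[(i)] those with $\xi=\xi_0$, $\rho\ge\rho_c$ and $\tau<\tau_t$;
\item[(ii)] those with $\xi\le\xi_1$, $\rho\ge\rho_c$ and $\tau\le\tau_t-T$;
\item[(iii)] those with $\xi=0$, $\rho\ge H(0)+\delta$ and $\tau\le\tau_t-T$.
\end{itemize}
An ingoing ray lowers $\rho$ at fixed $(\tau,\xi)$, so it is enough to treat the lowest $\rho$ in each case. On $\rho=\rho_c$, any motion with $|d\xi/d\tau|\le n/2$ is timelike in $g_0$. This gives (i) and (ii).

For (iii), take $\delta$ small and follow the null curve $d\xi/d\tau=nw/\rho$, $d\rho/d\tau=-w^2$, where now $w^2=\kappa^2-\rho^2$. It traces an escaping solution of \eqref{H}, and reaches $\rho=\kappa$ in finite $\tau$ because $w^2$ vanishes linearly in $\xi$. Continue along the timelike curve
\[
\frac{d\xi}{d\tau}=\nu,\qquad \frac{d\rho}{d\tau}=\frac{\rho^2-\kappa^2}{2}-\frac{\rho^2\nu^2}{n^2},
\]
with $\nu>0$ small. Initially $d(\rho^2-\kappa^2)/d\tau=b\nu-O(\nu^2)>0$, so the curve enters $\rho>\kappa$. From there it can move radially out to $\rho_c$, and then along $\rho_c$ to $\xi_0$. This causal curve has a timelike piece, so it can be deformed into a timelike curve. All these curves are compact, and they stay timelike in $g$ when $a$ is small.

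\subsection{Two estimates}

\subsubsection{A lower bound from a chosen slice}

Let $p(\xi)$ be decreasing and bounded away from zero, and suppose that
\be\label{adm}
\kappa^2-p^2-(np'/p)^2\ge\text{const}>0 .
\ee
The metric induced by $g_0$ on $\rho=p(\xi)$ is
\be\label{ind}
(\kappa^2-p^2)\,d\tau^2+2p'\,d\tau\,d\xi+\frac{p^2}{n^2}\,d\xi^2 .
\ee
By \eqref{adm} it is uniformly equivalent to $d\tau^2+d\xi^2/n^2$. So the surface is also spacelike in $g$, and lengths in the two metrics agree up to a factor $1+O(a)$.

Within $v>0$, the set $\{\tau<\tau_t,\ \rho>p\}$ contains its own past. Its boundary is therefore achronal. It consists of a spacelike part $\rho=p$ and a null part $\tau=\tau_t$, which contains the anchor. We complete it to a Cauchy slice $\Sigma_p$ by taking the boundary of the past of this set together with the past of a static slice in $v<0$.

A late surface on $\Sigma_p$ has $R_b\ge p(0)/L(t)$. Using \eqref{SBH},
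\be\label{lowlate}
\text{entropy of a late surface on }\Sigma_p\ \ge\ S_i\,y\,\frac{p(0)}{\sqrt m}.
\ee

An early surface must cross the spacelike part from $\tau=\tau_t$ to $\tau=0$. Completing the square shows that \eqref{ind} is at least $(\kappa^2-p^2)(d\tau+df)^2$, where $f'=p'/(\kappa^2-p^2)$. The function $f(\xi)$ is bounded, because $p$ is monotonic and $\kappa^2-p^2$ is bounded below. With $R=p\,e^{-a\tau}/(nL_0)$ we get
\[
d{\cal A}\ \ge\ (1-O(a))\,\frac{s}{aL_0}\,\big|d\,e^{-a(\tau+f)}\big|,\qquad s=\inf_\xi\frac{p\sqrt{\kappa^2-p^2}}{n}.
\]
Integrating, and using $a\lambda=b/2m$,
\be\label{lowearly}
\text{entropy of an early surface on }\Sigma_p\ \ge\ S_i\,\big[\Gamma_p\,(1-y)-O(a)\big],\qquad \Gamma_p=\frac{2\sqrt m}{b}\,s .
\ee

\subsubsection{An upper bound on every slice}

Choose a path $x(v)$ in the bath that ends at the anchor's position. Suppose that the ingoing rays from this path start in the past of the anchor. They end at $r=0$, so they cross every slice $\Sigma$, and they cut out a curve on it. By \eqref{Rmetric}, this curve has
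\[
\Big(\frac{d{\cal A}}{dv}\Big)^2=R^2\big[-K-N^2R^2+2N\dot R+2R\,\partial_xN\,\dot x+R^2\dot x^2\big].
\]
Apply $\sqrt X\le X/(2P)+P/2$ with $P=NR^2$. The terms in $NR^2$ cancel, leaving
\be\label{up}
d{\cal A}\ \le\ dR+\Big[-\frac{K}{2N}+\frac{R\,\partial_xN}{N}\,\dot x+\frac{R^2}{2N}\,\dot x^2\Big]dv .
\ee
This also holds where the curve runs outward along a ray, since there $d{\cal A}=0\le dR$. The first term integrates to at most $R_c$. Since $\Sigma$ is achronal, the curve avoids the points (i)--(iii), and this will bound $R$ in the remaining terms.

\subsection{Late time entanglement wedge}

For the lower bound take $p=(1-\delta)H$. The left side of \eqref{adm} is then $(2\delta-\delta^2)H^2$, so \eqref{lowlate} gives $S_{\rm late}\ge(1-\delta)\,\eta\,y\,S_i$.

For the upper bound, follow $\xi=\xi_0$ back from $\tau_t$ to $\tau_t-T$, and then move linearly to $\xi=0$ over one further unit of $\tau$. On any slice this defines a late surface. By (i) and (ii) it has $\rho\le\rho_c$. The bracket in \eqref{up} and the duration in $v$ are both $O(1)$, so ${\cal A}=O(1)$. By (iii), the endpoint has
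\[
R_b\le\frac{H(0)+\delta}{L(t)}\,e^{a(T+1)} .
\]
We take $\lambda\to\infty$ and then $\delta\to0$. The two bounds meet:
\be\label{late}
\frac{S_{\rm late}}{S_i}\ \longrightarrow\ \eta\,y .
\ee
The homology region of the radiation contains the Planck brane from the endpoint back to the Cardy brane. This is the island, and it is joined to the bath through the fourth dimension.

The factor $\eta$ has a causal origin. By \eqref{Theta}, $\Theta_{ab}k^ak^b\ge0$ for null vectors $k$ tangent to the brane, so signals can take shortcuts through the bulk \cite{Ishihara} (see also \cite{OW}). A point slightly inside the apparent horizon of \eqref{vaidya} can still reach the bath. The entropy is set by the bulk horizon, whose radius on the brane is smaller by less than nine percent.

\subsection{Early time entanglement wedge}

The function $\kappa^2/n$ decreases at $\xi=0$ and diverges at $\xi=1$. Let $\xi_*$ be a point where it is smallest, and define
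\be\label{gamma}
\gamma=\frac{\sqrt m}{b}\,\frac{\kappa^2(\xi_*)}{n(\xi_*)}=\frac{\sqrt m}{\max_\xi\,(Q\kappa)},\qquad\text{so that}\qquad \sqrt{\tfrac32}\le\frac1{Q_*}\le\gamma\le\frac{\sqrt m}{1-q^2}.
\ee
The curve $\xi=\xi_*$, $\rho=\kappa/\sqrt2$ makes the area density $\rho\sqrt{\kappa^2-\rho^2}/n$ stationary in both variables. It is an extremal surface of the $a=0$ geometry, and it suggests both the slice and the path.

For the lower bound take $p=\kappa/\sqrt2$. By \eqref{Q}, the left side of \eqref{adm} is
\[
\kappa^2\Big(\frac12-\frac{Q^2}{4}\Big)\ge\frac{\kappa^2}{3}.
\]
Since $\Gamma_p=\gamma$, equation \eqref{lowearly} gives $S_{\rm early}\ge S_i\,[\gamma(1-y)-O(a)]$.

For the upper bound, start as at late times, but move to $\xi_*$ and stay there until $v=0$. The first two legs contribute $O(1)$. On the long leg $\rho\le\rho_c$ by (ii), and $\dot x=-a(1-\xi_*)$. The last two terms in \eqref{up} are then $O(a)$ and integrate to $O(1)$. Hence
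\[
{\cal A}_{v>0}\le\frac{\kappa^2(\xi_*)}{2n(\xi_*)}\int_0^t\frac{dv}{L^2}+O(1)=\frac{\lambda\sqrt m}{L_0}\,\gamma\,(1-y)+O(1).
\]

For $v<0$ we follow the intersection of $\Sigma$ with a surface of constant $z$. In the coordinates \eqref{kruskal} it starts at $V=1$, $|U|\le1$, with $R=O(1)$. It is achronal, so $V$ decreases and $U$ increases until it meets the Cardy brane at $U=V$. Both stay in $[-1,1]$, and $UV$ stays above the smaller of zero and its initial value. Since $R$ is a decreasing function of $UV$, both $R$ and $u_+$ remain $O(1)$, and so does the area of this piece. We conclude that
\be\label{early}
\frac{S_{\rm early}}{S_i}=\gamma\,(1-y)+O(1/\lambda).
\ee

This is Hawking's answer. It equals $\gamma$ times the Bekenstein--Hawking entropy lost so far. Because $\gamma>1$, it would eventually exceed even the initial entropy of the black hole.

\subsection{The Page curve}

Combining \eqref{late} and \eqref{early} gives the main result. For every $0<q<1$ and every fixed $t/t_0>0$,
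\be\label{page}
\lim_{\lambda\to\infty}\frac{S}{S_i}=\frac{\min(\gamma t,\ \eta t_0)}{t+t_0},
\ee
with $\eta$ and $\gamma$ given by \eqref{eta} and \eqref{gamma}. The limit does not depend on $\xi_0$ or $R_c$. The entropy rises from zero until
\be
t_{\rm Page}=\frac\eta\gamma\,t_0,\qquad S(t_{\rm Page})=\frac{\gamma\eta}{\gamma+\eta}\,S_i ,
\ee
and then decreases to zero as $\eta\,S_{\rm BH}(t)$.

As a check, consider a bath close to equilibrium. Since $Q_*\le(1-q^2)/(q^3\sqrt m)$ and $m\to\pi^2/4$ as $q\to1$, our bounds give
\[
\eta=1-O\big((1-q^2)^2\big),\qquad (1-q^2)\,\gamma\to\frac\pi2 .
\]
The Page time is then much shorter than $t_0$. The entropy grows linearly and saturates at $S_{\rm BH}$, as it does for the eternal black holes of \cite{AMS,Chen2}. Away from this limit, the turnover occurs after a finite fraction of the mass has been radiated.

\section{The order of minimization and extremization}\label{sec:order}

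In \eqref{def} each type of surface has its own slice. One could instead minimize over both types on each slice, and only then maximize over slices. Call the result $\widetilde S$. It obeys $\widetilde S\le S$. We now show that it has the same rising and falling branches.

We first need $\Gamma_H>0$, where $\Gamma_H$ is \eqref{lowearly} evaluated on the horizon. Let $\Psi=H^2w/n$. From \eqref{H}, \eqref{w} and \eqref{first},
\[
(w^2)'=2\Psi-b,\qquad n^2(\log\Psi)'\le\sqrt m-\frac{H^4\,(b/2-\Psi)}{\Psi^2}.
\]
Since $H$ is bounded below, there is a $\Psi_0\in(0,b/4)$ such that $\Psi$ decreases whenever $\Psi\le\Psi_0$. Suppose that $\Psi$ reached this range. It would stay there, and we would have $(w^2)'\le-b/2$. As $w$ stays positive up to $\xi=1$, this requires $w^2\ge b(1-\xi)/2$. That contradicts $w=n\Psi/H^2=O(1-\xi)$. So $\Psi>\Psi_0$ everywhere, and
\[
\Gamma_H=\frac{2\sqrt m}{b}\,\inf_\xi\frac{\Psi}{H}>0 .
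\]

Now apply both \eqref{lowlate} and \eqref{lowearly} on each of our two slices. Using $\Gamma_{(1-\delta)H}\ge(1-\delta)\Gamma_H$, we find
\be
\liminf_{\lambda\to\infty}\frac{\widetilde S}{S_i}\ \ge\ \frac{\max\big\{\min(\gamma t,\ t_0/\sqrt2),\ \min(\Gamma_Ht,\ \eta t_0)\big\}}{t+t_0}.
\ee
Thus $\widetilde S/S_i$ has exactly the limit \eqref{page} for $t\le t_0/(\sqrt2\,\gamma)$ and for $t\ge\eta t_0/\Gamma_H$. In the window between these times, which contains the Page time, it lies between \eqref{page} and $1/\sqrt2$ times \eqref{page}. We have not determined $\widetilde S$ inside this window.

\section{Conclusions}\label{sec:concl}

We have extended the calculation of \cite{AMMZ} to a black hole that evaporates in three dimensions. The bulk and brane equations are solved exactly, the heat current is not small, and the entropy is bounded from both sides. Without an island, the entropy grows in proportion to the Bekenstein--Hawking entropy that has been lost. With an island, it follows the horizon down to zero.

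The exact solution comes at a price. The bath metric must be tuned so that the bulk remains algebraically special \cite{FR}, and the bath cools together with the black hole. The brane meets the boundary almost at a right angle, with a small negative value of $A$. The cutoff of the matter is therefore at the AdS scale, as for the probe branes of \cite{GK}. We expect $\eta\to1$ when the cutoff is raised, but we have not shown this.

It would be useful to construct the extremal surfaces themselves and to locate the edge of the island in time. The estimates of Section \ref{sec:wedges} use only a regular ingoing chart and slow time dependence, so they may also apply to numerical solutions with a flat bath or in more dimensions.

\end{document}
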